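\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\de}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\title[A short proof for the optimal map in $2$-d matching]
{A short proof of the approximation of the optimal map in $2$-dimensional random matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

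\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ambrosio, Glaudo and Trevisan: on a closed
surface or on the square, the optimal map from the volume measure to the empirical measure of $n$
random points is close in $L^2$ to $\exp(\nabla f^{n,t})$, where $f^{n,t}$ solves a regularized
Poisson equation. The proof bounds the mean square error by a multiple of $\log\log(n)/n$, in place
of $\sqrt{\log(n)\log\log(n)}/n$.

The main tool is an elementary stability inequality, with absolute constants, that compares an
optimal map with the gradient flow of a function with small Hessian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a closed connected Riemannian surface, or the square $[0,1]^2$, with distance $d$ and
with volume measure $\m$ of total mass $1$. Sample $X_1,\dots,X_n$ independently from $\m$ and set
$\mu^n:=\frac1n\sum_i\delta_{X_i}$. The semi-discrete matching problem asks for the cheapest way of
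moving $\m$ onto $\mu^n$, in the following sense.

\begin{definition}[Optimal map and displacement]
For probability measures $\nu,\mu$ on $M$, let $W_2^2(\nu,\mu)$ be the minimum of
$\int d^2(x,y)\de\pi(x,y)$ over the couplings $\pi$ of $\nu$ and $\mu$. When $\nu=\m$, the minimizer
is unique and has the form $(\id,T)_\#\m$, by \cite{Brenier,McCann}. We call $T$ the \emph{optimal
map}. Its \emph{displacement} is the vector field $v$ such that $T(x)=\exp_x(v(x))$ and
$\abs{v(x)}=d(x,T(x))$ for almost every $x$.
\end{definition}

The order of magnitude $\log(n)/n$ of $\E{W_2^2(\m,\mu^n)}$ goes back to \cite{AKT}. A much more
precise picture was proposed in \cite{CLPS}: a map $\exp(\nabla f)$ close to the identity sends $\m$
to approximately $(1-\Delta f)\m$, so the displacement should be close to the gradient of the
solution of $-\Delta f=\mu^n-1$. That gradient is not square integrable, and the remedy, introduced
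in \cite{AST}, is to run the heat flow first. Let $p_t$ be the heat kernel of $M$. Define
$\mu^{n,t}:=u^{n,t}\m$ and $f^{n,t}$ by
\begin{equation*}
  u^{n,t}:=\frac1n\sum_{i=1}^n p_t(\cdot,X_i),\qquad
  -\Delta f^{n,t}=u^{n,t}-1,\qquad \int_M f^{n,t}\de\m=0,
\end{equation*}
with Neumann conditions on the square. With these objects the prediction was confirmed for the cost
in \cite{AST,AG}, and for the map by Ambrosio, Glaudo and Trevisan in \cite{AGT}.

Our purpose is to give a simpler proof of the main theorem of \cite{AGT}. It comes out in the
following stronger form.

\begin{theorem}\label{thm:main}
Let $M$ be as above, let $T^n$ be the optimal map from $\m$ to $\mu^n$, and let $v^n$ be its
displacement. For $n\ge3$ and $t=t(n)=\log^4(n)/n$,
\begin{equation}\label{eq:main}
  \E{\int_M d^2\bigl(T^n,\exp(\nabla f^{n,t})\bigr)\de\m}
  \lesssim \E{\int_M\abs{v^n-\nabla f^{n,t}}^2\de\m}
  \lesssim\frac{\log\log(n)}{n}.
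\end{equation}
Moreover $\E{\int_M d^2(T^n,\id)\de\m}\sim\frac{\log(n)}{4\pi n}$, and therefore
\begin{equation}\label{eq:ratio}
  \lim_{n\to\infty}
  \frac{\E{\int_M d^2(T^n,\exp(\nabla f^{n,t}))\de\m}}{\E{\int_M d^2(T^n,\id)\de\m}}=0 .
\end{equation}
\end{theorem}

\begin{remark}
After division by $\log(n)/n$, the bound in \eqref{eq:main} becomes $\log\log(n)/\log(n)$, the
square of the rate in \cite{AGT}. The asymptotics of the cost are those of \cite{AST}. Here they are
a consequence of \eqref{eq:main} and are not used to prove it.
\end{remark}

The proof in \cite{AGT} compares two optimal maps, $T^n$ and $\exp(\nabla f^{n,t})$. It needs the
optimality of the second one \cite{Glaudo} and a stability theorem, derived from a short-time
regularity theory for the Hopf--Lax semigroup. It also takes four estimates from \cite{AG}: the size
of the expected cost, a tail bound for $\norm{\nabla^2f^{n,t}}_\infty$, a refined contractivity of
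the heat flow, and a comparison of the exponential map with the Dacorogna--Moser flow. A further
$L^\infty$ estimate is needed to pass from maps to displacements.

Later work has extended and sharpened the result. Non-uniform and correlated samples are treated, with
the original rate, in \cite{CM}. On the flat torus, \eqref{eq:main} is due to Goldman, Huesmann and
Otto \cite{GHO23}, who use stationarity and their quantitative linearization theory for the
Monge--Amp\`ere equation \cite{GHO21}. Recently Xu \cite{Xu} has determined the expected cost on
surfaces up to $o(1/n)$. One of his steps uses $f^{n,t}$ to evaluate
$W_2^2(\m,\mu^n)-W_2^2(\mu^{n,t},\mu^n)$ without the cross term of the triangle inequality, and a
related cancellation is at work below. Such precise information on the cost also controls the map
(see Remark~\ref{rem:credit}), so the contribution of this note is the argument more than the rate.

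Our strategy starts from the fact that, for any smooth $f$, the cost
\begin{equation}\label{eq:cost}
  c_f(x,y):=d^2(x,y)-2f(y)+2f(x)+\abs{\nabla f(x)}^2
\end{equation}
has the same optimal couplings as $d^2$. Suppose that $\nabla^2f$ is small. Up to constants and small
errors, $c_f(x,\exp_xw)$ is then at least $\abs{w-\nabla f(x)}^2$, while $c_f(x,y)$ is at most
$d^2(\Phi_1(x),y)$, where $\Phi_s$ is the flow of $\nabla f$. We check this in
Section~\ref{sec:flow}. Testing optimality against a single competitor gives the stability inequality
of Section~\ref{sec:stability}. We never need to know that $\Phi_1$ or $\exp(\nabla f)$ is optimal, so
Kantorovich potentials, the Hopf--Lax semigroup and the cut locus play no role. In
Section~\ref{sec:random} we prove two moment bounds and deduce Theorem~\ref{thm:main}. Apart from the
existence of optimal maps and standard calculus, we rely only on the classical heat kernel estimates
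recalled there. No result on the matching problem is assumed.

\subsection{Notation and conventions}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending on $M$ alone, and $A\sim B$ if $A/B\to1$. The
norm of $L^q(\m)$ is $\norm{\cdot}_q$, and Hessians are measured in operator norm.

The following convention lets us treat the square together with closed surfaces. Let $G$ be the group
generated by the reflections of $\R^2$ in the four sides. A function or vector field on $[0,1]^2$ is
called \emph{smooth} if it is the restriction of a smooth $G$-invariant one on $\R^2$. Smooth vector
fields are then tangent to the sides, so their flows preserve the square and integration by parts
produces no boundary terms. The Neumann heat kernel
\begin{equation}\label{eq:images}
  p_s(x,y)=\frac1{4\pi s}\sum_{R\in G}e^{-\abs{x-Ry}^2/(4s)}
\end{equation}
is smooth in this sense, and so are $u^{n,t}$ and $f^{n,t}$. On the square $\exp_x(w)=x+w$, and $d$
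is the Euclidean distance, also for points outside the square.

\section{The gradient flow of a function with small Hessian}\label{sec:flow}

Throughout this section and the next, $f:M\to\R$ is a smooth function with
\begin{equation}\label{eq:small}
  \xi:=\norm{\nabla^2f}_\infty\le\tfrac14,
\end{equation}
and $(\Phi_s)_{s\in\R}$ is the flow of $\nabla f$. For a tangent vector $w$, the field
$J(s)=\mathrm d\Phi_s(w)$ has covariant derivative $\nabla_J\nabla f$. Gronwall's lemma therefore gives
\begin{equation}\label{eq:lip}
  \abs{\mathrm d\Phi_s(w)}\le e^{\xi\abs s}\abs w .
\end{equation}
We first bound the cost \eqref{eq:cost} from both sides.

\begin{lemma}\label{lem:cost}
Let $x,y\in M$, and let $w\in T_xM$ satisfy $\exp_x(w)=y$ and $\abs w=d(x,y)$. Then
\begin{equation*}
  \tfrac12\abs{w-\nabla f(x)}^2-2\xi\abs{\nabla f(x)}^2
  \le c_f(x,y)\le 3\,d^2(\Phi_1(x),y)+3\xi\abs{\nabla f(x)}^2 .
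\end{equation*}
\end{lemma}

\begin{proof}
Put $a:=\abs{\nabla f(x)}$. Taylor's formula along the geodesic $s\mapsto\exp_x(sw)$ gives
$f(y)-f(x)\le\langle\nabla f(x),w\rangle+\frac\xi2\abs w^2$, that is,
\begin{equation}\label{eq:taylor}
  c_f(x,y)\ge\abs{w-\nabla f(x)}^2-\xi\abs w^2 .
\end{equation}
Since $\abs w^2\le2\abs{w-\nabla f(x)}^2+2a^2$ and $\xi\le\frac14$, the lower bound follows.

For the upper bound, let $\sigma:[0,1]\to M$ be a minimizing geodesic of constant speed from
$\Phi_1(x)$ to $y$. The curve $\gamma(s):=\Phi_{s-1}(\sigma(s))$ joins $x$ to $y$, and by
\eqref{eq:lip}
\begin{equation*}
  \abs{\gamma'-\nabla f(\gamma)}=\abs{\mathrm d\Phi_{s-1}(\sigma')}\le r:=e^{\xi}d(\Phi_1(x),y).
\end{equation*}
We square this inequality and integrate it in $s$. With $b(s):=\abs{\nabla f(\gamma(s))}$, we get
\begin{equation*}
  r^2\ge\int_0^1\abs{\gamma'}^2\de s-2f(y)+2f(x)+\int_0^1b^2\de s
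  \ge c_f(x,y)-\int_0^1(a^2-b^2)\de s .
\end{equation*}
The function $b$ is Lipschitz, with $b(0)=a$ and $b'\ge-\xi\abs{\gamma'}\ge-\xi(b+r)$ almost
everywhere. Hence $b+r\ge e^{-\xi}(a+r)$, which implies $a-b\le\xi(a+r)$ and
\begin{equation*}
  a^2-b^2\le2a(a-b)\le2\xi a(a+r)\le3\xi a^2+\xi r^2 .
\end{equation*}
Thus $c_f(x,y)\le(1+\xi)r^2+3\xi a^2$, and it remains to note that $(1+\xi)e^{2\xi}\le3$.
\end{proof}

Next we locate the image of $\m$ under the flow. The second half of the proof is Peyre's argument for
\cite[Theorem~1]{Peyre} (see also \cite{Ledoux}). What matters is that it needs no quantitative
bound on the target density.

\begin{lemma}\label{lem:image}
If $g$ is a smooth function with $1-\Delta g>0$, then
\begin{equation*}
  W_2\bigl((\Phi_1)_\#\m,(1-\Delta g)\m\bigr)\le3\norm{\nabla g-\nabla f}_2+9\xi\norm{\nabla f}_2 .
\end{equation*}
\end{lemma}

\begin{proof}
For $0\le s\le 1$, the density $\rho_s$ of $(\Phi_s)_\#\m$ satisfies
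\begin{equation*}
  \partial_s\rho_s=-\dive(\rho_s\nabla f),\qquad
  \log\rho_s(\Phi_s(x))=-\int_0^s\Delta f(\Phi_\tau(x))\de\tau .
\end{equation*}
As $\abs{\Delta f}\le2\xi\le\frac12$, the second identity gives $\rho_s\ge\frac12$ and
$\abs{\rho_s-1}\le3\xi$. Integrating the first one in $s$, we obtain
\begin{equation*}
  (1-\Delta g)-\rho_1=-\dive j,\qquad\text{where}\quad
  j:=\nabla g-\Bigl(\int_0^1\rho_s\de s\Bigr)\nabla f ,
\end{equation*}
and $\norm j_2\le\norm{\nabla g-\nabla f}_2+3\xi\norm{\nabla f}_2$.

The positive densities $\eta_s:=(1-s)\rho_1+s(1-\Delta g)$ solve $\partial_s\eta_s+\dive j=0$. So
the flow $\Psi_s$ of the smooth time-dependent field $j/\eta_s$ pushes $\eta_0\m$ to $\eta_s\m$. By
Minkowski's inequality and $\eta_s\ge(1-s)/2$,
\begin{equation*}
  W_2(\eta_0\m,\eta_1\m)\le\int_0^1\norm{\partial_s\Psi_s}_{L^2(\eta_0\m)}\de s
  =\int_0^1\Bigl(\int_M\frac{\abs j^2}{\eta_s}\de\m\Bigr)^{1/2}\de s\le2\sqrt2\,\norm j_2 .
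  \qedhere
\end{equation*}
\end{proof}

\section{Linear stability of the optimal map}\label{sec:stability}

The two lemmas combine into a deterministic estimate, valid for an arbitrary target measure.

\begin{theorem}\label{thm:stability}
Let $\mu$ be a probability measure on $M$ and let $v$ be the displacement of the optimal map $T$ from
$\m$ to $\mu$. If $f$ is smooth and satisfies \eqref{eq:small}, then
\begin{equation}\label{eq:stability}
  \norm{v-\nabla f}_2^2\le6\,W_2^2\bigl((\Phi_1)_\#\m,\mu\bigr)+10\,\xi\norm{\nabla f}_2^2 .
\end{equation}
Consequently, for every smooth $g$ with $1-\Delta g>0$,
\begin{equation}\label{eq:linearization}
  \norm{v-\nabla f}_2^2\lesssim
  W_2^2\bigl((1-\Delta g)\m,\mu\bigr)+\norm{\nabla g-\nabla f}_2^2+\xi\norm{\nabla f}_2^2 .
\end{equation}
\end{theorem}

\begin{proof}
Take an optimal coupling of $(\Phi_1)_\#\m$ and $\mu$, and apply $\Phi_{-1}$ to its first coordinate.
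The result is a coupling $\pi$ of $\m$ and $\mu$ with
$\int d^2(\Phi_1(x),y)\de\pi=W_2^2((\Phi_1)_\#\m,\mu)$. The difference $c_f-d^2$ is a function of $x$
plus a function of $y$, so $T$ is optimal for $c_f$ too. By Lemma~\ref{lem:cost},
\begin{align*}
  \tfrac12\norm{v-\nabla f}_2^2-2\xi\norm{\nabla f}_2^2
  &\le\int_Mc_f(x,T(x))\de\m(x)\le\int_{M\times M}c_f\de\pi\\
  &\le3\,W_2^2\bigl((\Phi_1)_\#\m,\mu\bigr)+3\xi\norm{\nabla f}_2^2 .
\end{align*}
This is \eqref{eq:stability}. The triangle inequality, Lemma~\ref{lem:image} and $\xi^2\le\xi$ give
\eqref{eq:linearization}.
\end{proof}

\begin{remark}\label{rem:credit}
Deducing stability from the quadratic growth of the excess cost is the method of \cite{Gigli,AGT};
see also \cite{GMT}. In Euclidean space, a bound that is linear in $W_2$ follows from the two-sided
estimate of Manole, Balakrishnan, Niles-Weed and Wasserman \cite[Theorem~6]{MBNW}; see also
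\cite{BM}. This is the closest model for \eqref{eq:stability}. Those works subtract from the cost an
exact pair of Kantorovich potentials, whose convexity has to be known. In \eqref{eq:cost} we subtract
an explicit approximate pair, at the price of the term $\xi\norm{\nabla f}_2^2$.

The expansion \eqref{eq:taylor} is the computation behind the quasi-orthogonality property of
\cite{GO,GHO23}. Once integrated, it turns an upper bound on the cost into a bound on the map. In
\cite{GHO23} the information travels in the opposite direction.
\end{remark}

\section{The optimal map towards a random sample}\label{sec:random}

We shall apply \eqref{eq:linearization} with $\mu=\mu^n$, $f=f^{n,t}$ and $g=f^{n,1/n}$. The use of
two regularization times, with uniform control only at the larger one, is borrowed from the refined
contractivity estimates \cite[Theorem~5.2]{AG} and \cite[Lemma~3.1]{TWZ}.

Let $(\lambda_k)_{k\ge1}$ be the positive eigenvalues of $-\Delta$, with orthonormal real
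eigenfunctions $\phi_k$, and let
\begin{equation*}
  \Theta(s):=\sum_{k\ge1}e^{-s\lambda_k}=\int_M(p_s(x,x)-1)\de\m(x).
\end{equation*}

\begin{proposition}[Classical heat kernel estimates]\label{prop:heat}
We have $\Theta(s)\sim\frac1{4\pi s}$ as $s\to0$. There is $\kappa=\kappa(M)>0$ such that, for all
$x,y\in M$,
\begin{alignat}{2}
  p_s(x,y)+s\abs{\nabla_x^2p_s(x,y)}&\lesssim s^{-1}e^{-\kappa d^2(x,y)/s}
    &\qquad&\text{if }0<s\le1,\label{eq:short}\\
  \abs{p_s(x,y)-1}+\abs{\nabla_x^2p_s(x,y)}&\lesssim e^{-\kappa s}
    &&\text{if }s\ge1.\label{eq:long}
\end{alignat}
\end{proposition}

\begin{proof}
For closed $M$, see \cite[Chapter~VI]{Chavel} for $\Theta$ and \cite{CLY} for the Gaussian bound on
$p_s$. The bound $\abs{\nabla_x^2p_s}\lesssim(s^{-1}+s^{-2}d^2)p_s$ of \cite{Hsu,ST} then gives
\eqref{eq:short}. For the square, $1+\Theta(s)=(\sum_{k\ge0}e^{-\pi^2k^2s})^2$. Furthermore, by
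\eqref{eq:images} and $\abs{x-Ry}\ge\abs{x-y}$, the left-hand side of \eqref{eq:short} is at most a
constant times
\begin{equation*}
  \frac1s\sum_{R\in G}e^{-\abs{x-Ry}^2/(8s)}
  \le\frac1s\,e^{-\abs{x-y}^2/(16s)}\sum_{R\in G}e^{-\abs{x-Ry}^2/16},
\end{equation*}
and the last sum is bounded. In both cases \eqref{eq:long} follows from $\lambda_1>0$, since
$p_s(x,y)-1$ is the scalar product in $L^2(\m)$ of $p_{1/2}(x,\cdot)$ and
$e^{(s-1)\Delta}(p_{1/2}(\cdot,y)-1)$.
\end{proof}

Balls of radius $r$ have measure $\lesssim r^2$, so integrating these bounds gives, for all $s>0$ and
$x\in M$,
\begin{gather}
  \norm{p_s(x,\cdot)-1}_\infty\lesssim s^{-1},\qquad
  \int_Md^2(x,y)\,p_s(x,y)\de\m(y)\lesssim s,\label{eq:kernel}\\
  \norm{\nabla_x^2p_s(x,\cdot)}_1\lesssim s^{-1},\qquad
  \norm{\nabla_x^2p_s(x,\cdot)}_\infty\lesssim s^{-2}.\label{eq:kernel-hessian}
\end{gather}

The first moment bound is the usual spectral computation of the energy, as in \cite{CLPS,AST}.

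\begin{lemma}\label{lem:energy}
For $0<a<b$,
\begin{equation*}
  \E{\norm{\nabla f^{n,a}-\nabla f^{n,b}}_2^2}\lesssim\frac{\log(b/a)}n .
\end{equation*}
Moreover $n\,\E{\norm{\nabla f^{n,a}}_2^2}$ does not depend on $n$, and is
$\sim\frac1{4\pi}\log(1/a)$ as $a\to0$.
\end{lemma}

\begin{proof}
We have $f^{n,a}=\sum_k\lambda_k^{-1}e^{-a\lambda_k}\beta_k\phi_k$, where
$\beta_k:=\frac1n\sum_i\phi_k(X_i)$ satisfies $\E{\beta_k^2}=\frac1n$. Hence
\begin{equation*}
  n\,\E{\norm{\nabla f^{n,a}-\nabla f^{n,b}}_2^2}
  =\sum_{k\ge1}\frac{(e^{-a\lambda_k}-e^{-b\lambda_k})^2}{\lambda_k}
  \le\sum_{k\ge1}\frac{e^{-a\lambda_k}-e^{-b\lambda_k}}{\lambda_k}=\int_a^b\Theta(s)\de s ,
\end{equation*}
and $\Theta(s)\lesssim1/s$ by \eqref{eq:kernel}. In the same way
$n\,\E{\norm{\nabla f^{n,a}}_2^2}=\int_{2a}^\infty\Theta(s)\de s$, and
Proposition~\ref{prop:heat} gives the asymptotics.
\end{proof}

The second one takes the place of \cite[Theorem~3.3]{AG}. We use the familiar device of a moment of
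order $\log(n)$, and let the heat flow turn an $L^q$ bound on the density into a uniform bound on the
Hessian. This avoids estimates on the Green function, third derivatives and a covering argument.

\begin{lemma}\label{lem:hessian}
If $q:=\log(n)\ge2$ and $t\ge2/n$, then
\begin{equation*}
  \E{\norm{\nabla^2f^{n,t}}_\infty^q}^{1/q}\lesssim\frac{\log(n)}{\sqrt{nt}} .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $s\ge1/n$ and $x\in M$. The variables $Z_i:=\sqrt{s/n}\,(p_s(x,X_i)-1)$ are independent and
centered. By \eqref{eq:kernel} we have $\abs{Z_i}\lesssim(ns)^{-1/2}\le1$. Since
$\E{\abs{Z_i}}\le2\sqrt{s/n}$, it follows that $\E{Z_i^2}\lesssim1/n$, and Taylor's formula gives
$\E{e^{\pm Z_i}}\le1+C/n$ with $C=C(M)$. The sum $S:=\sum_iZ_i=\sqrt{ns}\,(u^{n,s}(x)-1)$ thus
satisfies $\E{e^{\abs S}}\le2e^C$. Using $\abs S^q\le q^qe^{\abs S}$ and integrating in $x$, we get
\begin{equation}\label{eq:density}
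  \E{\norm{u^{n,s}-1}_q^q}^{1/q}\lesssim\frac q{\sqrt{ns}} .
\end{equation}

By the semigroup property, $u^{n,2s}(x)-1=\int_Mp_s(x,y)(u^{n,s}(y)-1)\de\m(y)$. Interpolating
between the two bounds in \eqref{eq:kernel-hessian}, and using $s^{-1/q}\le n^{1/q}=e$, we find
\begin{equation*}
  \norm{\nabla_x^2p_s(x,\cdot)}_{q/(q-1)}\lesssim s^{-1-1/q}\lesssim s^{-1}.
\end{equation*}
H\"older's inequality then gives $\norm{\nabla^2u^{n,2s}}_\infty\lesssim s^{-1}\norm{u^{n,s}-1}_q$.
Finally $f^{n,t}=2\int_{t/2}^\infty(u^{n,2s}-1)\de s$, so Minkowski's inequality and
\eqref{eq:density} yield
\begin{equation*}
  \E{\norm{\nabla^2f^{n,t}}_\infty^q}^{1/q}
  \lesssim\int_{t/2}^\infty\frac q{\sqrt{ns}}\,\frac{\mathrm ds}s\lesssim\frac q{\sqrt{nt}} .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in \eqref{eq:main} holds pointwise, because
$d(\exp_xw,\exp_xw')\lesssim\abs{w-w'}$ whenever $\abs w\le\diam M$. On the square this is an
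identity. On a closed surface it follows from the smoothness of $\exp$ on a compact subset of $TM$ if
$\abs{w-w'}\le1$, and from the boundedness of $d$ otherwise.

For the second inequality we may assume that $n$ is large, as its left-hand side is finite for each
$n\ge3$. Set $f:=f^{n,t}$, $\xi:=\norm{\nabla^2f}_\infty$ and $q:=\log(n)$. Since
$\sqrt{nt}=\log^2(n)$, Lemma~\ref{lem:hessian} provides $K=K(M)$ such that $\delta:=K/\log(n)$
satisfies
\begin{equation}\label{eq:rare}
  \E{(\xi/\delta)^q}\le e^{-q}=\frac1n .
\end{equation}
Take $n$ so large that $\delta\le\frac14$ and $q\ge2$.

If $\xi\le\delta$, we apply \eqref{eq:linearization} with $\mu=\mu^n$ and $g=f^{n,1/n}$, for which
$1-\Delta g=u^{n,1/n}>0$. If $\xi>\delta$, we use $\abs{v^n}\le\diam M$ and
$\abs{\nabla f}\le\xi\diam M$. The latter holds because $\nabla f$ vanishes at a maximum point of $f$
(of its $G$-invariant extension, for the square). These bounds give
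$\norm{v^n-\nabla f}_2^2\lesssim1+\xi^2\le2(\xi/\delta)^q$. In both cases,
\begin{equation*}
  \norm{v^n-\nabla f}_2^2\lesssim W_2^2(\mu^{n,1/n},\mu^n)+\norm{\nabla f^{n,1/n}-\nabla f}_2^2
  +\delta\norm{\nabla f}_2^2+(\xi/\delta)^q .
\end{equation*}
The first term is $\lesssim1/n$ by \eqref{eq:kernel}, as one sees by coupling each $\delta_{X_i}$ with
$p_{1/n}(X_i,\cdot)\m$. By Lemma~\ref{lem:energy}, the second has expectation
$\lesssim\log(nt)/n=4\log\log(n)/n$, and the third has expectation
$\lesssim\delta\log(n)/n\lesssim1/n$. The last one is controlled by \eqref{eq:rare}. This proves
\eqref{eq:main}.

Lemma~\ref{lem:energy} also gives $\E{\norm{\nabla f}_2^2}\sim\frac{\log(n)}{4\pi n}$. By
\eqref{eq:main} and the triangle inequality in $L^2(\mathbb P\otimes\m)$, the same asymptotics hold
for $\E{\norm{v^n}_2^2}=\E{\int_Md^2(T^n,\id)\de\m}$, and \eqref{eq:ratio} follows.
\end{proof}

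\begin{remark}
By Lemma~\ref{lem:energy} and the triangle inequality, Theorem~\ref{thm:main} remains true for
$t=\log^\alpha(n)/n$ with any fixed $\alpha\in\R$. The constant in \eqref{eq:main} then depends on
$\alpha$ as well.
\end{remark}

\end{document}
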